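\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\HH{\mathbb{H}}
\newcommand\OO{\mathbb{O}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\fn{\mathfrak{n}}
\newcommand\so{\mathfrak{so}}
\newcommand\NL{\mathrm{NL}^\bullet_{\hom}}
\newcommand\DR{\mathrm{DR}^\bullet_{\hom}}
\newcommand\TR{\mathrm{R}^\bullet_{\hom}}
\newcommand\WR{\widetilde{\mathrm{R}}^\bullet_{\hom}}
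\newcommand\Hdg{\mathrm{Hdg}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\End{\mathrm{End}}
\newcommand\ch{\mathrm{ch}}

\title[Tautological classes and Lefschetz operators]{Tautological classes of hyper-K\"ahler manifolds and rigidity of Lefschetz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in cohomology, the special tautological ring of a moduli space of polarized hyper-K\"ahler manifolds of dimension $2n$ is the Noether--Lefschetz ring. This holds for every $n$ and every deformation type with $b_2\geq 6$; Bergeron and Li needed $b_2\geq 16n-9$. We also prove the full cohomological tautological conjecture when in addition $b_2\geq 6n-3$, with no hypothesis on the Hodge classes of the fibers. The conjecture follows for the types $K3^{[3]}$, $K3^{[4]}$, $\mathrm{Kum}_2$ and $\mathrm{OG10}$. The main tool is Kostant's theorem, applied to the Looijenga--Lunts--Verbitsky algebra.
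\end{abstract}

\maketitle

\section{Notation}

We work in the setting of Bergeron and Li \cite{Duke,Err}. Fix a deformation type of hyper-K\"ahler manifolds $X$ of dimension $2n$ with $b_2(X)=b+3$. As in \cite{Err}, we assume throughout that $b\geq 3$. Let $\cF_h^\ell$ be a connected component of the moduli space of $h$-polarized manifolds of this type with a full level $\ell$ structure. Its dimension is $b$. For a hyperbolic lattice $\Sigma\ni h$, let $\cF_{\Sigma,h}^\ell$ be a component of the moduli space of $h$-ample $\Sigma$-polarized manifolds. Its universal family and forgetful map are
$$\pi_\Sigma:\cU_{\Sigma,h}^\ell\to\cF_{\Sigma,h}^\ell\qquad\text{and}\qquad \iota_\Sigma:\cF_{\Sigma,h}^\ell\to\cF_h^\ell .$$
We treat these spaces as smooth varieties; orbifold structures are harmless for cohomology in characteristic zero. For any of these families $\pi$, we write $c_j=c_j(T_\pi)$. We write $\lambda$ for the Hodge line bundle $\pi_*\Omega^2_\pi$ and for its first Chern class. A \emph{Hodge class} is a class of type $(k,k)$ in $W_{2k}H^{2k}$.

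A \emph{$\kappa$-cycle} is a class
\begin{equation}\label{kappa}
(\iota_\Sigma\circ\pi_\Sigma)_*\Big(\prod_i c_1(\cL_i)^{a_i}\prod_{j=1}^{2n}c_j^{e_j}\Big),
\end{equation}
where the $\cL_i$ are line bundles on $\cU_{\Sigma,h}^\ell$. We impose no normalization on the $\cL_i$. As $\Sigma$ varies, we obtain four subalgebras of $H^\bullet(\cF_h^\ell,\QQ)$:
\begin{itemize}
\item $\NL$, generated by the components of the images of the $\iota_\Sigma$;
\item the \emph{special tautological ring} $\DR$, generated by the $\kappa$-cycles with all $e_j=0$;
\item the \emph{tautological ring} $\TR$, generated by all $\kappa$-cycles;
\item $\WR$, generated by the classes $(\iota_\Sigma\circ\pi_\Sigma)_*y$, where $y$ is a polynomial in $c_{2n}$ and in rational Hodge classes of degree at most $4n-2$ on $\cU_{\Sigma,h}^\ell$.
\end{itemize}
Pushing forward the $2n$-th power of the polarization gives the first of the inclusions
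$$\NL\subseteq\DR\subseteq\TR\subseteq\WR ,$$
and the other two are clear.

\section{The Leray spectral sequence and cup products}

Let $\pi:\cU\to\cF$ be one of the families $\pi_\Sigma$. By Deligne \cite{De68}, $H^\bullet(\cU)$ splits as the sum of the groups $H^q(\cF,R^j\pi_*\QQ)$. In general the splitting is not multiplicative. Voisin \cite{Vo12} showed that for $K3$ surfaces it can be made multiplicative over a dense open subset of the base; see \cite{Vial,FTV} for families of Hilbert schemes and of generalized Kummer varieties. To study $\kappa$-cycles one must also control what happens on the complement of that open set.

Theorem 8.2.1 of \cite{Duke} asserted that, on the algebra generated by classes of small degree, the failure of multiplicativity is supported on Noether--Lefschetz loci. As explained in \cite[\S2]{Err}, its proof covers only products whose \emph{total} degree is small. For Hodge classes we can treat products of any degree, in the following form.

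\begin{proposition}\label{franchetta}
Suppose $d=\dim\cF\geq3$. Let $\mathsf{H}\subseteq H^\bullet(\cU,\QQ)$ be the subalgebra generated by the rational Hodge classes of degree at most $2d/3$. There is a finite union $Z\subset\cF$ of Noether--Lefschetz divisors such that every class in $\mathsf H$ that vanishes on a fiber of $\pi$ vanishes on $\pi^{-1}(\cF\setminus Z)$.
\end{proposition}

The idea is to regard multiplication by degree two classes on $\cU$ as a deformation, over the cohomology of $\cF$, of the Lefschetz operators on $H^\bullet(X)$. Those operators span the nilradical $\fn$ of a parabolic subalgebra of the Looijenga--Lunts--Verbitsky algebra. Their deformations are governed by $H^1(\fn,\End H^\bullet(X))$, which Kostant's theorem computes. We find that, for a suitable splitting, the whole deformation is determined by classes in $H^2$ of $\cF$ with local coefficients, however large $n$ is. These classes are combinations of Noether--Lefschetz divisors with coefficients.

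Adapting the splitting to one Lefschetz operator is due to Deligne \cite{De94}. Kostant's theorem is used in a similar way to prove the projective rigidity of homogeneous varieties \cite{HY,LR}.

\section{The cohomological tautological conjecture}

The conjecture states that $\TR=\NL$. For $K3$ surfaces it was formulated in the Chow ring by Marian, Oprea and Pandharipande \cite{MOP}, and proved there, for normalized line bundles, by Pandharipande and Yin \cite{PY}. The general formulation is in \cite{Duke}.

The best general result is \cite[Theorem 3]{Err}. It gives $\DR=\NL$ when $b\geq\max\{16n-12,12n-4\}$. Under the same bound it gives $\TR=\NL$ and $\WR=\NL$, provided that certain Hodge classes on the very general fibers of all the $\pi_\Sigma$ are Beauville--Voisin classes. Without that hypothesis it requires $b\geq\max\{16n-8,12n-2\}$. Among the known deformation types, it applies to $K3$ and $K3^{[2]}$ only. We prove the following.

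\begin{theorem}\label{main}
Let $b\geq3$.
\begin{enumerate}
\item For every $n$ and every deformation type,
$$\DR=\NL .$$
More generally, the $\kappa$-cycle \eqref{kappa} lies in $\NL$ whenever $e_j=0$ for $b/3<j<2n$ and $e_{2n}\leq1$.
\item We have $\TR=\NL$ in each of the following cases:
\begin{enumerate}
\item $b\geq6n-6$;
\item $n\geq3$, $b\geq6n-9$, and the topological Euler characteristic $\chi(X)$ is not zero;
\item $X$ is a fourfold of generalized Kummer type.
\end{enumerate}
\item If $b\geq12n-9$, then $\WR=\TR=\NL$.
\end{enumerate}
\end{theorem}

Part (1) removes the bound on $n$ from the first assertion of \cite[Theorem 3]{Err}. Part (3) implies all the assertions of that theorem, with no hypothesis on the fibers.

\begin{corollary}\label{known}
The cohomological tautological conjecture holds, for every polarization and level, for the types $K3^{[n]}$ with $n\leq4$, $\mathrm{Kum}_2$ and $\mathrm{OG10}$.
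\end{corollary}

We do not obtain the conjecture with all Chern classes for every $n$; see \S\ref{rest}.

\section{Proof of Theorem \ref{main}}

We use complex coefficients from now on. Nothing is lost, since a rational class in the complex span of some rational classes is in their rational span.

\subsection{Lie algebra cohomology}

Let $m\geq3$. Let $z\in\so_{m+2}(\CC)$ have eigenvalues $1,0,\dots,0,-1$ on the standard representation, and let $\fn$ be the $1$-eigenspace of $\mathrm{ad}\,z$. It is an abelian subalgebra of dimension $m$.

\begin{lemma}\label{kostant}
Let $M$ be a finite dimensional $\so_{m+2}(\CC)$-module, and let $f:\wedge^a\fn\to M$ be a cocycle with values in the $s$-eigenspace of $z$. If $a<m/2$ and $s<0$, or if $a>m/2$ and $s>0$, then $f$ is a coboundary.
\end{lemma}

\begin{proof}
We may assume that $M$ is irreducible, with highest weight $\mu=(\mu_0,\mu_1,\dots)$ in the usual coordinates, so that $\mu_0=\mu(z)$. Then $\mu_j\geq0$ for $j<m/2$, and $\rho_j=m/2-j$. By Kostant's theorem \cite{Ko}, $H^a(\fn,M)$ is the sum of the irreducible modules over the centralizer of $z$ with highest weights $w(\mu+\rho)-\rho$, where $w$ runs over the minimal coset representatives of length $a$. For $a\neq m/2$ there is a single such $w$. The first coordinate of the resulting weight is $\mu_a-a$ if $a<m/2$, and $-\mu_{m-a}-a$ if $a>m/2$. Since $z$ acts on $f$ by $s-a$, the class of $f$ can be nonzero only if $s=\mu_a\geq0$, respectively $s=-\mu_{m-a}\leq0$.
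\end{proof}

Put $H=H^\bullet(X,\CC)$, and let $L_x$ be the cup product with $x\in H^2$. By Looijenga--Lunts and Verbitsky \cite{LL,Ve}, the $L_x$ and the dual Lefschetz operators generate a Lie algebra isomorphic to $\so_{b_2+2}(\CC)$. We may take $z$ to act on $H^j$ by $j/2-n$, and then $\fn=\{L_x\}$. The degree zero part of this Lie algebra contains $\so(H^2)$, which acts by derivations and contains the operator that defines the Hodge decomposition. Write
$$M=\End(H)=\bigoplus_j M_j,$$
where $M_j$ raises the degree by $j$. Lemma \ref{kostant} for $a=0$ and $a=1$ gives:

\begin{corollary}\label{vanishing}
Let $j<0$.
\begin{enumerate}
\item An element of $M_j$ that commutes with all the $L_x$ is zero.
\item Let $f:H^2\to M_j$ be linear, with $[L_x,f(x')]=[L_{x'},f(x)]$ for all $x,x'$. Then there is a unique $u\in M_{j-2}$ with $f(x)=[L_x,u]$ for all $x$.
\end{enumerate}
\end{corollary}

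\subsection{Noether--Lefschetz classes with coefficients}

Let $\pi:\cU\to\cF$ be one of the families $\pi_\Sigma$, with $d=\dim\cF\geq3$. Put $V=\Sigma^\perp\otimes\QQ$, a quadratic space of signature $(2,d)$. Let $D$ be its period domain, and let $G=\Spin(V_\CC)$. This group acts on the algebra $H$ through $\so(H^2)$.

A finite dimensional representation $E$ of $G$ defines a complex variation of Hodge structure $\EE$ of weight $0$ on arithmetic quotients of $D$. Its part $E^{s,-s}$ is the $s$-eigenspace of the element $z\in\so(V_\CC)$ given by the period. Here $s\in\frac12\mathbb Z$. Up to a shift of the indices, each irreducible $\EE$ is a summand of a tensor power of the Kuga--Satake variation, so Saito's mixed Hodge theory \cite{Sa} applies to it.

After replacing $\cF$ by a finite \'etale cover, we may assume the following; see \cite[\S3]{Duke} and \cite[\S5]{Err}.
\begin{itemize}
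\item The period map identifies $\cF$ with a Zariski open subset of $Y=\Gamma\backslash D$, where $\Gamma\subset\Spin(V)$ is a neat congruence subgroup.
\item Up to a shift of the Hodge indices by $(j/2,j/2)$, the variation $R^j\pi_*\CC$ is the variation $\HH^j$ attached to the $G$-module $H^j$.
\end{itemize}
We use here that every arithmetic subgroup of $\Spin(V)$ is a congruence subgroup \cite{Ra,PR}. Such covers do not affect our statements: $\kappa$-cycles are compatible with pullback, and Noether--Lefschetz cycles push forward to Noether--Lefschetz cycles.

For $Z=Y$, $\cF$ or $\cU$, the group $H^q(Z,\EE)$ has weights at least $q$. Set
$$\Hdg^q(Z,\EE)=\big(W_qH^q(Z,\EE)\big)^{q/2,\,q/2}.$$
Taking this part is an exact functor on mixed Hodge structures of weights at least $q$. We omit $\EE$ when it is trivial.

The restriction $W_qH^q(Y,\EE)\to W_qH^q(\cF,\EE)$ is onto, since both are quotients of the intersection cohomology of a compactification of $Y$. Moreover $W_qH^q(Y,\EE)$ is the image of the $L^2$-cohomology, compatibly with Hodge decompositions \cite[\S5]{HZ}.

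\begin{lemma}\label{even}
The group $\Hdg^q(\cF,\EE)$ is zero for odd $q$. For $q=2k$ it is spanned by the classes of square integrable harmonic forms of bidegree $(k,k)$ on $Y$.
\end{lemma}

\begin{proof}
Square integrable harmonic forms split into components of bidegree $(a,c)$ with values in $E^{s,-s}$, and such a component has Hodge type $(a+s,c-s)$. The Higgs field $\theta$ and its conjugate are parallel, so each component is pointwise harmonic for both of them \cite[\S5]{Zu}. These two operators are the Lie algebra differentials of the nilradicals attached to $-z$ and $z$. They act on the holomorphic and antiholomorphic degrees respectively.

By Lemma \ref{kostant}, a nonzero component with $s>0$ has $a\geq d/2\geq c$, and one with $s<0$ has $c\geq d/2\geq a$. Either is incompatible with $a+s=c-s$. Hence this equality forces $s=0$ and $a=c$.
\end{proof}

A negative definite subspace $U\subset V$ gives a subdomain $D_U\subset D$ and a finite unramified map
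$$\iota_U:Y_U=(\Gamma\cap\Spin(U^\perp))\backslash D_U\to Y,$$
with normal bundle $\lambda^{-1}\otimes U$. Over $\cF$, the image of $\iota_U$ is a Noether--Lefschetz cycle or is empty.

\begin{definition}
A class in $H^\bullet(Y,\EE)$ is \emph{special} if it is a linear combination of classes $\lambda^j\cdot(\iota_U)_*e$, with $j\geq0$ and $e\in H^0(Y_U,\EE)$. We allow $U=0$. A special class on $\cF$ is the restriction of a special class on $Y$.
\end{definition}

Special classes are stable under $G$-equivariant maps of coefficients and under pushforward by the $\iota_U$. They are also stable under pullback by the $\iota_U$. Indeed, $Y_U\times_YY_{U'}$ is a finite disjoint union of varieties $Y_{U+\gamma U'}$ with $\gamma\in\Gamma$, and on each of them the excess bundle is a sum of copies of $\lambda^{-1}$. By the projection formula, special classes are therefore stable under cup product.

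Our automorphic input is the following theorem of Bergeron, Li, Millson and Moeglin, which rests on Arthur's classification.

\begin{theorem}\label{BLMM}
\begin{enumerate}
\item If $3k\leq d$, then every class in $\Hdg^{2k}(\cF,\EE)$ is special, for every $E$.
\item If $3k\leq d$ or $3k\geq2d$, then $\Hdg^{2k}(\cF)$ is spanned by products of Noether--Lefschetz cycle classes. In particular, $\lambda$ is a combination of Noether--Lefschetz divisors.
\end{enumerate}
\end{theorem}

By Lemma \ref{even}, part (1) is the statement that special cycles with coefficients, together with powers of $\lambda$, span the classes of square integrable harmonic $(k,k)$-forms for $k<(d+1)/3$. This is the main theorem of \cite{BMM} for cuspidal classes. It is extended to all square integrable classes in \cite{BLMM}, where the proof is written with constant coefficients and is noted in the introduction to hold for every $E$. See also \cite[\S6]{Duke}. Part (2) is \cite[Theorem 5(i)]{Err}.

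It follows that $(\iota_\Sigma)_*$ sends special classes with constant coefficients into $\NL$. On small loci no condition is needed, as observed in \cite[Corollary 6]{Err}.

\begin{lemma}\label{small}
Let $\Sigma$ be any lattice with $2\dim\cF^\ell_{\Sigma,h}\leq b+1$. Then $(\iota_\Sigma)_*$ sends every Hodge class into $\NL$. This applies in particular if $\dim\cF^\ell_{\Sigma,h}\leq2$.
\end{lemma}

\begin{proof}
Let $d'=\dim\cF^\ell_{\Sigma,h}$, and let $\alpha$ be a Hodge class of degree $2k$. If $3(k+b-d')\geq2b$, apply Theorem \ref{BLMM}(2) on $\cF_h^\ell$. Otherwise $3k\leq3d'-b-1\leq d'$. Then either $k=0$, or $d'\geq3$ and $\alpha$ is special.
\end{proof}

\subsection{Rigidity of the Lefschetz operators}

We handle all coefficients at once by means of the regular representation, as in the theory of relative completion \cite{Ha}. Let $\OO$ be the inductive limit of variations attached to the algebra $\CC[G]$, on which $G$ acts by left translation. Put
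$$\cR=\bigoplus_q\Hdg^q(\cF,\OO),\qquad \cA=\bigoplus_q\Hdg^q(\cU,\pi^*\OO).$$
These are graded commutative algebras, and $G$ acts on them by right translation. The isomorphisms $(\CC[G]\otimes E)^G\cong E$ give identifications
\begin{equation}\label{coeff}
(\cR^q\otimes E)^G=\Hdg^q(\cF,\EE),\qquad(\cA^q\otimes E)^G=\Hdg^q(\cU,\pi^*\EE),
\end{equation}
compatible with cup products. By Lemma \ref{even}, $\cR$ lives in even degrees. We have $\cR^0=\CC$, because $\Gamma$ is Zariski dense in $G$. The ideal $\cR^+$ of elements of positive degree is nilpotent.

The sheaf $R^j\pi_*\pi^*\OO=\HH^j\otimes\OO$ is the free $\OO$-module on $H^j$: a vector $v\in H^j$ gives the flat section $g\mapsto gv$. The Leray spectral sequence degenerates \cite{De68}, so these sections lift to $H^j(\cU,\pi^*\OO)$. By exactness of $\Hdg$ and complete reducibility, we can choose the lifts in $\cA^j$, and $G$-equivariantly. The Leray--Hirsch map defined by these lifts is then an isomorphism of mixed Hodge structures.

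Hence $\cA/\cR^+\cA=H$, and there is a graded, $G$-equivariant, $\cR$-linear isomorphism
$$\cR\otimes H\xrightarrow{\ \sim\ }\cA$$
that is the identity modulo $\cR^+$. We call any such isomorphism a \emph{splitting}. The Gysin map $\pi_*:\cA\to\cR$ is $\cR$-linear of degree $-4n$. In every splitting it is therefore equal to $\mathrm{id}\otimes\int_X$.

In a splitting, multiplication by $y\in\cA^j$ is an operator
$$m(y)=\sum_qm^q(y),\qquad m^q(y)\in\cR^q\otimes M_{j-q}.$$
Fix a $G$-equivariant linear lift $\xi:H^2\to\cA^2$, so that $m^0(\xi x)=L_x$. Put
$$N=\lfloor d/3\rfloor\geq1,$$
and let $\cS\subseteq\cR$ be the subalgebra generated by the $\cR^q$ with $q\leq2N$.

\begin{lemma}\label{Sspecial}
For every $E$, the classes in $(\cS\otimes E)^G$ are special.
\end{lemma}

\begin{proof}
By complete reducibility, such a class is a sum of images of invariants in spaces $\cR^{q_1}\otimes\dots\otimes\cR^{q_r}\otimes E$ with all $q_i\leq2N$. By \eqref{coeff}, it is thus a sum of cup products of classes in groups $\Hdg^{q_i}(\cF,\EE_i)$, followed by $G$-maps $\bigotimes E_i\to E$. Each factor is special by Theorem \ref{BLMM}(1).
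\end{proof}

The next theorem is the main step.

\begin{theorem}\label{rigid}
There is a splitting in which $m(y)\in\cS\otimes M$ for all $y\in\cA^j$ with $j\leq2N$.
\end{theorem}

\begin{proof}
For each $q$, choose a $G$-stable decomposition $\cR^q=\cS^q\oplus C^q$.

\emph{Step 1: the classes $\xi x$.} Let $q\geq4$ be even. Suppose we have a splitting with $m^p(\xi x)\in\cS\otimes M$ for all $p<q$ and all $x\in H^2$. For $q=4$ any splitting will do, since $\cS^2=\cR^2$. The operators $m(\xi x)$ and $m(\xi x')$ commute. The component of their commutator in $\cR^q\otimes M$ gives
$$[L_x,m^q(\xi x')]-[L_{x'},m^q(\xi x)]=-\sum_{0<p<q}[m^p(\xi x),m^{q-p}(\xi x')].$$
The right hand side lies in $\cS^q\otimes M$. So the component $f(x)$ of $m^q(\xi x)$ in $C^q\otimes M_{2-q}$ satisfies $[L_x,f(x')]=[L_{x'},f(x)]$.

As $2-q<0$, Corollary \ref{vanishing}(2) gives a unique $u\in C^q\otimes M_{-q}$ with $f(x)=[L_x,u]$ for all $x$. The map $f$ is $G$-equivariant, so $u$ is $G$-invariant by uniqueness. Composing the splitting with the automorphism $1-u$ of $\cR\otimes H$ therefore gives a new splitting. In it, $m(\xi x)$ is replaced by
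$$(1-u)^{-1}m(\xi x)(1-u)\equiv m(\xi x)-[L_x,u]\pmod{\cR^{>q}\otimes M}.$$
The terms $m^p(\xi x)$ with $p<q$ are unchanged, and $m^q(\xi x)$ now lies in $\cS\otimes M$. Since $\cR^q=0$ for $q>2d$, finitely many steps give a splitting with $m(\xi x)\in\cS\otimes M$ for all $x$. We keep this splitting.

\emph{Step 2: the other classes.} Let $y\in\cA^j$ with $j\leq2N$. For $q\leq j$ we have $\cR^q=\cS^q$, so $m^q(y)\in\cS\otimes M$. Let $q>j$, and assume that the same holds in all degrees less than $q$. As $m(y)$ commutes with $m(\xi x)$,
$$[L_x,m^q(y)]=-\sum_{0<p\leq q}[m^p(\xi x),m^{q-p}(y)]\in\cS^q\otimes M .$$
So the component of $m^q(y)$ in $C^q\otimes M_{j-q}$ commutes with all the $L_x$. It vanishes by Corollary \ref{vanishing}(1).
\end{proof}

Fix such a splitting, use it to identify $\cA$ with $\cR\otimes H$, and set
$$\cB=\{y\in\cA\ :\ m(y)\in\cS\otimes M\}.$$
This is a graded $G$-stable subalgebra. It contains $\cS$ and all $\cA^j$ with $j\leq2N$. Applying $m(y)$ to $1$ shows that $\cB\subseteq\cS\otimes H$.

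\begin{proposition}\label{B}
\begin{enumerate}
\item We have $\pi_*(\cB)\subseteq\cS$ and $\pi_*(c_{2n}\cB)\subseteq\cS$.
\item If $N\geq n$, then $\cB=\cS\otimes H$ and $c_{2n}\in\cB$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first inclusion follows from $\pi_*=\mathrm{id}\otimes\int_X$. For the second, note that the pairing $(y,y')\mapsto\pi_*(yy')$ on the free $\cR$-module $\cA$ is perfect, since it is Poincar\'e duality modulo $\cR^+$. By Leray--Hirsch, the analogue of $\cA$ for $\cU\times_\cF\cU$ is $\cA\otimes_\cR\cA$. The class of the diagonal acts as the identity correspondence, so it is the tensor dual to this pairing. Its restriction to the diagonal is $c_{2n}$. This gives the Lefschetz formula
$$\pi_*(c_{2n}y)=\mathrm{str}\,m(y),$$
where $\mathrm{str}:\cR\otimes M\to\cR$ is the supertrace. The right hand side is in $\cS$ if $y\in\cB$.

(2) By the hard Lefschetz theorem, the algebra $H$ is generated in degrees at most $2n$. So $\cB$ surjects onto $H$. As $\cB$ is an $\cS$-submodule of $\cS\otimes H$ and $\cS^+$ is nilpotent, $\cB=\cS\otimes H$.

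Now write $c_{2n}=\sum_i r_iv_i$, where $(v_i)$ is a homogeneous basis of $H$ and $r_i\in\cR$. By (1), the elements $\sum_ir_i\pi_*(v_iv_j)=\pi_*(c_{2n}v_j)$ lie in $\cS$. The matrix $(\pi_*(v_iv_j))$ has entries in $\cS$ and is invertible modulo $\cS^+$, hence invertible over $\cS$. So all the $r_i$ lie in $\cS$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{franchetta}]
We have $\mathsf H\subseteq\cB^G\subseteq(\cS\otimes H)^G$. An element of $\mathsf H$ that vanishes on a fiber lies in $(\cS^+\otimes H)^G$. By Lemma \ref{Sspecial}, it is a sum of cup products of the lifts defining the splitting with pullbacks of special classes of positive degree in the groups $H^\bullet(\cF,\HH^j)$. Each of these special classes vanishes outside finitely many Noether--Lefschetz divisors, because $\lambda$ does. As $\mathsf H$ is finite dimensional, one finite union of such divisors works for all its elements.
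\end{proof}

\subsection{Chern classes}

In this subsection $\cF=\cF_h^\ell$, up to the cover chosen above. Thus $d=b$ and $N=\lfloor b/3\rfloor$. By Theorem \ref{rigid}, $c_j\in\cB$ for $j\leq N$. The symplectic form gives $T_\pi\cong T_\pi^\vee\otimes\lambda^{-1}$, so
\begin{equation}\label{odd}
c_j\in\lambda\cdot\QQ[\lambda,c_1,\dots,c_{j-1}]\qquad\text{for odd }j .
\end{equation}

\begin{proposition}\label{criterion}
Let $P=\prod_j c_j^{e_j}$. If $P\in\cB$ or $P\in c_{2n}\cB$, then the $\kappa$-cycle \eqref{kappa} lies in $\NL$ for all $\Sigma$, $\cL_i$ and $a_i$.
\end{proposition}

\begin{proof}
By Lemma \ref{small}, we may assume that $\dim\cF^\ell_{\Sigma,h}\geq3$. By \eqref{coeff}, $\xi$ is a class in $\Hdg^2(\cU,\pi^*(\HH^2)^\vee)$. Since $\xi(H^2)\subseteq\cB$, Proposition \ref{B}(1) shows that
$$\theta_a:=\pi_*(P\cdot\xi^{\otimes a})\in\big(\cS\otimes((H^2)^\vee)^{\otimes a}\big)^G\qquad\text{for all }a\geq0 .$$
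So $\theta_a$ is special, and so is its pullback to $\cF^\ell_{\Sigma,h}$.

Over $\cF^\ell_{\Sigma,h}$, the line bundle $\cL_i$ defines a flat section $x_i$ of $\HH^2$. The Hodge class $c_1(\cL_i)-\langle\xi,x_i\rangle$ vanishes on the fibers. These are simply connected, so
$$c_1(\cL_i)=\langle\xi,x_i\rangle+\pi_\Sigma^*\beta_i\qquad\text{with }\beta_i\in\Hdg^2(\cF^\ell_{\Sigma,h}).$$
The $\beta_i$ are special by Theorem \ref{BLMM}(1). The relative Chern classes on $\cU^\ell_{\Sigma,h}$ are pulled back from $\cU$. Hence $(\pi_\Sigma)_*(P\prod_i c_1(\cL_i)^{a_i})$ is a linear combination of products of the $\beta_i$ with contractions of the $\iota_\Sigma^*\theta_a$ against tensor products of the $x_i$. It is special, so its pushforward is in $\NL$.
\end{proof}

To reach one more Chern class, we use a version in families of the identity of Libgober and Wood \cite{LW}. For $K3$ surfaces, Grothendieck--Riemann--Roch was used in this way by van der Geer and Katsura \cite{GK}.

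\begin{lemma}\label{LW}
For every even $k\geq2$, we have $\pi_*(c_{2n}\,\ch_k(T_\pi))\in\lambda\cdot\Hdg^{2k-2}(\cF)$.
\end{lemma}

\begin{proof}
We first check that $\ch(R^q\pi_*\Omega_\pi^p)$ is a polynomial in $\lambda$. This bundle is attached to the representation $H^{p,q}$ of the centralizer of $z$ in $G$. Its Chern character is therefore a power series in $\lambda$ and in the Chern roots $\pm x_i$ of the bundle $V^{1,1}$. The action of $\so(V^{1,1})$ on $H^{p,q}$ extends to $\so(V^{1,1}\oplus\CC h)$. So this series is invariant under all permutations and sign changes of the $x_i$. Finally, $\sum_ix_i^{2j}=-\lambda^{2j}$ for $j\geq1$, because the bundle attached to $V$ is flat.

Let $t_1,\dots,t_{2n}$ be the Chern roots of $T_\pi$, and let $f(t)=1/(e^t-1)$. Grothendieck--Riemann--Roch gives
$$\sum_p(u-1)^p\,\ch(R\pi_*\Omega^p_\pi)=\pi_*\prod_i t_i\big(1+uf(t_i)\big).$$
The coefficient of $u^2$ shows that
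\begin{equation}\label{GRR}
\pi_*\Big(c_{2n}\cdot\tfrac12\Big[\Big(\sum_if(t_i)\Big)^2-\sum_if(t_i)^2\Big]\Big)\in\QQ[\lambda].
\end{equation}
The expression under $\pi_*$ is a universal power series in the $c_j$. Reduce it modulo the odd Chern classes, which amounts to grouping the $t_i$ in opposite pairs. Then $\sum_i f(t_i)=-n$, since $f(t)+f(-t)=-1$. As $f^2=-f'-f$, the coefficient of $t^k$ in $f^2$ is $-(k+1)B_{k+2}/(k+2)!$, where $B_{k+2}\neq0$ is a Bernoulli number.

So the part of degree $2n+k$ of our series is a nonzero multiple of $c_{2n}\ch_k(T_\pi)$, modulo the odd Chern classes. The lemma follows from \eqref{odd} and \eqref{GRR}.
\end{proof}

\begin{lemma}\label{onemore}
Suppose that $k=N+1$ is even, that $\chi(X)\neq0$, and that $c_k\in\cB+\cR^{2k}$. Then $c_k\in\cB$.
\end{lemma}

\begin{proof}
Write $c_k=y+\alpha$ with $y\in\cB$ and $\alpha\in\cR^{2k}$. The class $\ch_k(T_\pi)+c_k/(k-1)!$ is a polynomial in $c_1,\dots,c_N$, so it lies in $\cB$. Proposition \ref{B}(1) then gives
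$$\pi_*(c_{2n}\,\ch_k(T_\pi))\equiv-\frac{\chi(X)}{(k-1)!}\,\alpha\pmod{\cS}.$$
By Lemma \ref{LW}, the left hand side is in $\cR^2\cdot\cR^{2N}\subseteq\cS$. Hence $\alpha\in\cS$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1) and (2) we work on $\cF_h^\ell$, with $N=\lfloor b/3\rfloor$.

(1) We have $c_j\in\cB$ for $j\leq b/3$. So Proposition \ref{criterion} applies to the monomials in the statement, and in particular to $P=1$.

(2a) Here $N\geq\max\{1,2n-2\}\geq n$. Thus $c_j\in\cB$ for $j\leq2n-2$. We get $c_{2n-1}\in\cB$ from \eqref{odd}, and $c_{2n}\in\cB$ from Proposition \ref{B}(2). Proposition \ref{criterion} now applies to every monomial.

(2b) By (2a) we may assume that $N=2n-3$. As $n\geq3$, we have $N\geq n$, so $\cB=\cS\otimes H$ and $c_{2n}\in\cB$. The class $c_{2n-2}$ has degree $2N+2$. All its components in $\cR\otimes H$ therefore lie in $\cS\otimes H$, except possibly the one in $\cR^{2N+2}\otimes H^0$. By Lemma \ref{onemore}, $c_{2n-2}\in\cB$. We conclude as in (2a).

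(2c) Here $n=2$, $b=4$ and $N=1$. Moreover $\chi(X)=108$, and $c_2(X)$ lies in the image of $\mathrm{Sym}^2H^2$; see \cite{HT}. So $c_2$ differs from a quadratic polynomial in the classes $\xi x$ by an element of $\cR^2\cA^2+\cR^4$. Hence $c_2\in\cB+\cR^4$, and Lemma \ref{onemore} gives $c_2\in\cB$. By \eqref{odd}, $c_1$ and $c_3$ are in $\cB$ too. Proposition \ref{criterion} covers the $\kappa$-cycles with $e_4\leq1$. Those with $e_4\geq2$ have codimension at least $4$, and are covered by Theorem \ref{BLMM}(2).

(3) Let $y$ be a polynomial in $c_{2n}$ and in Hodge classes of degree at most $4n-2$ on $\cU^\ell_{\Sigma,h}$. Put $d=\dim\cF^\ell_{\Sigma,h}$. If $d\leq6n-4$, then $2d\leq12n-8\leq b+1$, and Lemma \ref{small} applies to $(\pi_\Sigma)_*y$.

If $d\geq6n-3$, we apply Theorem \ref{rigid} to the family $\pi_\Sigma$, for which $N\geq2n-1\geq n$. Together with Proposition \ref{B}(2), it gives $y\in\cB^G$. So $(\pi_\Sigma)_*y\in\cS^G$ is special, and its pushforward is in $\NL$.
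\end{proof}

\begin{proof}[Proof of Corollary \ref{known}]
We have $b=19$ for $K3$ surfaces, and $b=20$ for the type $K3^{[n]}$ with $n\geq2$. So (2a) applies when $n\leq4$. For $\mathrm{OG10}$ we have $n=5$, $b=21=6n-9$ and $\chi(X)=176904$ \cite{dCRS}, so (2b) applies. The type $\mathrm{Kum}_2$ is (2c).
\end{proof}

\begin{remark}
The equality $\DR=\NL$ uses Theorem \ref{BLMM}(1) with nonconstant coefficients only for $k=1$: one can run the argument with $N=1$. For $b\geq5$, this case is already contained in the narrower statement $(\dagger)$ of \cite{Err}, whose range is $4k<d$.
\end{remark}

\section{The remaining cases}\label{rest}

For the types $K3^{[n]}$ with $n\geq5$, $\mathrm{Kum}_n$ with $n\geq3$, and $\mathrm{OG6}$, Theorem \ref{main}(1) applies, but we do not prove that $\TR=\NL$. Nor do we prove anything in the Chow ring.

What is missing in cohomology concerns the universal family over $\cF_h^\ell$ alone. Step 2 in the proof of Theorem \ref{rigid} shows that $m(c_j)$ is determined by the operators $m(\xi x)$ and by its components $m^q(c_j)$ with $q\leq2j$. The conjecture would thus follow if the finitely many classes
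$$m^q(c_j)\in\Hdg^q(\cF,\End\,\HH^\bullet),\qquad 2b/3<q\leq2j,$$
were special. The cup product alone cannot show this, since it does not distinguish $c_j$ from $c_j+\pi^*\alpha$. Further information about the relative tangent bundle is needed.

\end{document}
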